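# Hidden flexibility costs one ninth: second-best throughput in matching queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impatient agents wait for jobs. Each privately knows which jobs she can do, and the platform cannot use money. We show that, with independent types and known distributions, a truthful mechanism can keep 8/9 of the full-information throughput, and that 8/9 is optimal. The previous guarantees were 1/2 and 1−1/e.

If agents can only hide flexibility, the bound holds for every compatibility graph, arrival process and market size. If they can lie arbitrarily, it holds exactly on nested graphs, and asymptotically on all graphs when jobs come in large batches. A market with two types is already the worst case. The first result is an instance of a general black-box reduction without money. We also show that no ex post truthful mechanism can guarantee more than 1−1/e.

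## 1. Model and results

### 1.1 Model

We use the matching queue of Yan, Castro, Frazier, Ma and Nazerzadeh [1], with independent types.

There is a finite set $J$ of job types and a countable set of labelled agents, some of whom may never arrive. The arrivals of agents and jobs have an arbitrary known joint law, with finitely many expected arrivals in bounded time. A job is lost unless it is matched on arrival. Each agent leaves after an independent exponential time of rate $\theta$, unless she is matched first.

Agent $k$ has a private *type*: the nonempty set $S\subseteq J$ of jobs she can do. It has a known law $\lambda_k$ with support $\Theta_k$. Types are independent of each other and of the arrivals and patience times. This covers independent Poisson streams of agents, and any arrival process with i.i.d. types. The market is *nested* if any two types are disjoint or comparable by inclusion. The main model of [1], with one fully flexible type and one specialist type per specialized job, is nested.

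A *policy* is an online rule that sees each agent's type when she arrives. The best policy is the *first best*. A *mechanism* sees only reports and makes no payments. An agent knows her label and type, and maximizes her probability of being matched. As noted in [1], this is equivalent to maximizing a match value minus a linear waiting cost. There are two natural regimes.

* **Binding reports.** Type $S$ can report only types $T\subseteq S$.
* **Free reports.** She can report any $T\in\Theta_k$ and decline jobs she cannot do, as in [1].

A mechanism is *truthful* if reporting honestly and accepting compatible jobs is a Bayes–Nash equilibrium. Our mechanisms make each agent at most one offer, so accepting a compatible job is always optimal. No job is declined in equilibrium.

### 1.2 Previous results

In a static market, private compatibility costs nothing [4, 5]. In a dynamic market the platform wants to keep flexible agents in reserve, which gives them a reason to hide their flexibility.

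Yan et al. [1] show that *flexibility reservation* (FR), which gives each job to the least flexible compatible agent, is first best in nested markets. They also show that FR can lose half the throughput in equilibrium. Their fallback policy guarantees 1/2 of the first best when declined jobs are never lost. They approximate the *second best*, the best throughput attainable with strategic agents, only by a numerical heuristic.

The best general guarantee I know of is $1-1/e$. It comes from the Ranking algorithm [2], under which agents cannot gain by misreporting edges [3]. Approximation results for matching with abandonment, such as [6, 7], assume public types. The standard black-box reductions from algorithms to Bayesian mechanisms [8, 9, 10] rely on payments. The analogous second-best ratio for bilateral trade was recently shown to be 1/2 [11].

### 1.3 New results

Let $c=8/9$. Let $q_k(\pi)$ be the probability that the policy $\pi$ matches agent $k$.

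**Theorem 1.**

* **(a)** With binding reports, in every market and for every policy $\pi$, some truthful mechanism matches every agent $k$ with probability at least $c\,q_k(\pi)$.
* **(b)** With free reports, the same holds in every nested market for the first-best policy $\pi=\mathrm{FR}$.
* **(c)** With free reports and arbitrary types, suppose that arrivals follow a finite scenario tree and that jobs come in batches of at least $B$ identical jobs. For every policy $\pi$, some truthful mechanism matches every agent $k$ with probability at least $c\,\gamma_B\,q_k(\pi)$, where
$$\gamma_B=\frac{B}{B+1+\sqrt B/2}.$$
* **(d)** The constant $8/9$ is optimal in (a), in (b), and in (c) as $B\to\infty$. This holds even for total throughput, with two types, and for any equilibrium of any mechanism. In (a) it is also optimal for stationary Poisson markets.

Summing over $k$ gives the same factors for the expected number of matches. Parts (a) and (b) also give them for long-run throughput. For this, suppose that arrivals have a long-run rate, and label each agent by her unit interval of arrival and her position in it. Sum over the agents who arrive before time $t$, and note that the expected number still waiting at $t$ is $o(t)$.

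Part (a) does not use the matching structure. In an *allocation problem with hiding*, agents have independent types in finite partially ordered sets $\Theta_k$, and type $S$ can report any $T\preceq S$. An algorithm receives one type per agent and interacts with a random environment that is independent of the types. We assume two things.

1. Whatever the algorithm allocates to an agent entered as $T$ has the same value, in $[0,1]$, to every type $S\succeq T$.
2. The platform can withhold an agent's allocation. This gives her value zero and affects nobody else.

**Theorem 2.** In any such problem with finitely many agents, every algorithm can be converted into a truthful mechanism without money that gives every agent at least $8/9$ of her expected value under the algorithm.

Suppose the environment can be sampled. Then, with an additive loss of $\varepsilon$ per agent, the conversion uses time and algorithm calls polynomial in $\sum_k|\Theta_k|$ and $1/\varepsilon$. With probability at least $1-\varepsilon$, the output meets this bound and is exactly truthful.

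Call a matching mechanism *ex post truthful* if honesty is optimal, in expectation over the mechanism's coins, for every realization of the arrivals, patience times and other agents' reports.

**Theorem 3.** In either reporting regime, the largest fraction of the first best that ex post truthful mechanisms can guarantee is exactly $1-1/e$, even when all distributions are known.

### 1.4 Method

Lagrangian duality and a hybrid argument reduce the problem to a single agent, who faces options that are costly to everyone else. One function then decides how much of each option she is offered. With free reports, a backward induction makes this rule robust to agents who use only part of another type's allocation.

Several ingredients have precedents. Running an algorithm on substitute types comes from [8, 9, 10]. Giving an agent the best payoff that any one of her options would earn alone, with a second option as fallback, is the structure of Guo and Shmaya's single-agent minimax-regret mechanism [12]. The rounding in Section 5 follows the ex ante approach of Alaei [13].

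## 2. Three inequalities

For $\rho\in(0,1]$, define
$$\varphi(\rho)=\frac{4\rho}{1+3\rho}\in(0,1].$$
Think of $\rho$ as the net social value of a match, and of $\varphi(\rho)$ as the probability with which we offer it.

**Lemma 1.** Let $\rho\in(0,1]$, $\varphi=\varphi(\rho)$ and $0\le m<\varphi$. Define $z\in(0,1]$ by $z+(1-z)m=\varphi$. Then:

1. $\rho\varphi\ge\rho-1/9$.
2. $z(m-\rho)\le m/9$.
3. If $\rho>1/9$ and $m>0$, then for every $\sigma\in(0,1]$,
$$\varphi(\sigma)\Big[(1-z)\sigma+\frac{z\rho}{m}\Big]\ge\sigma-\frac19 .$$

*Proof.* Put $D=\rho(1-\varphi)=\rho(1-\rho)/(1+3\rho)$. The inequality $D\le1/9$ is equivalent to $(3\rho-1)^2\ge0$. This proves part 1.

For part 2, note that $\varphi(1-\rho)=4D$. By the AM–GM inequality,
$$
\begin{aligned}
(\varphi-m)(m-\rho)&=5Dm(1-m)-\varphi\rho(1-m)^2-(1-\varphi)(1-\rho)m^2\\
&\le Dm(1-m).
\end{aligned}
$$
Divide by $1-m$.

For part 3, put $\tau=3z\rho/m$ and $w=1/(3\sigma)\ge1/3$. After division by $\sigma\varphi(\sigma)$, the claim becomes
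$$z\le\tau w+(1-w)^2/4. \tag{1}$$
If $\tau\ge1/3$, the right side is nondecreasing for $w\ge1/3$. It is therefore at least $\tau/3+1/9$, which is at least $z$ by part 2.

Now let $\tau<1/3$. The minimum of the right side of (1) over all real $w$ is $\tau(1-\tau)$. Put $r=3\rho>1/3$. Since $z=\tau m/r$, it suffices to prove $m/r\le1-\tau$. If $r\ge1$, then
$$\frac mr<\frac\varphi r=\frac4{3(1+r)}\le\frac23,$$
and we are done.

So let $1/3<r<1$, and suppose that $m>(1-\tau)r$. Then $z>\tau(1-\tau)$, and hence
$$\frac{4r}{3(1+r)}=1-(1-z)(1-m)>(1-\tau)\big[\tau+(1-\tau+\tau^2)r\big].$$
Multiply by $3(1+r)/(1-\tau)$ and use $4/(1-\tau)\le4+4\tau+6\tau^2$. This gives
$$0>r(3r-1)+\tau(3-4r-3r^2)-3\tau^2r(1-r).$$
The right side is concave in $\tau$. It is positive at $\tau=0$, and at $\tau=1/3$ it equals $(7r^2-8r+3)/3>0$. This is a contradiction. ∎

## 3. The black-box reduction

### 3.1 One agent

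Let $\Theta$ be a finite partially ordered set. Each *option* $T\in\Theta$ has a value $a(T)\ge0$, a cost $C(T)\ge0$, and a *surplus* $a(T)-C(T)$. There is also a null option with zero value and zero cost.

Call a lottery *good for $S$* if it uses only the null option and options $T\preceq S$, and its expected surplus is at least $c\,a(S)-C(S)$.

When $a(T)>0$, put $\rho_T=1-C(T)/a(T)$. Define
$$\ell(T)=\begin{cases}a(T)\varphi(\rho_T)&\text{if }a(T)>C(T),\\0&\text{otherwise,}\end{cases}
\qquad L(S)=\max_{T\preceq S}\ell(T).$$

**Lemma 2.**

1. For every $x\in[\ell(S),a(S)]$, some lottery between $S$ and the null option has value $x$ and is good for $S$.
2. If $T\preceq S$ and $\ell(T)>a(S)$, some lottery between $T$ and $S$ has value $\ell(T)$ and is good for $S$.

In particular, every $S$ has a good lottery of value $L(S)$, and $L$ is nondecreasing.

*Proof.* For part 1, use the null option if $a(S)=0$. Otherwise use $S$ with probability $x/a(S)$, which gives surplus $x\rho_S$. The target is $a(S)(\rho_S-1/9)$. If $\rho_S>0$, it is met by Lemma 1(1). If $\rho_S\le0$, it is met because $x\rho_S\ge a(S)\rho_S$.

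For part 2, rescale values and costs so that $a(T)=1$. Put $m=a(S)$ and $\rho=\rho_T$, and take $z$ from Lemma 1. Use $T$ with probability $z$ and $S$ otherwise. The value is $\varphi(\rho)=\ell(T)$. By Lemma 1(2), the surplus is
$$z\rho+(1-z)(m-C(S))\ \ge\ m-C(S)-z(m-\rho)\ \ge\ cm-C(S).\qquad∎$$

### 3.2 Proof of Theorem 2

A *wrapper* $g=(g_k)_k$ specifies, for each agent $k$ and report $S$, a type $T\in\Theta_k$ to enter into the algorithm and whether to withhold her allocation. It must withhold unless $T\preceq S$. The identity wrapper, id, enters each report unchanged and never withholds. Our mechanism secretly draws a wrapper and runs the algorithm through it.

Let $V_k(S,T;g)$ be the expected value of type $S$ who reports $T$ while the others are honest. Put $W_k(g)=\sum_S\lambda_k(S)V_k(S,S;g)$. We need a distribution over wrappers under which each of the quantities
$$W_k(g)-cW_k(\mathrm{id}),\qquad V_k(S,S;g)-V_k(S,T;g)\quad(T\preceq S) \tag{2}$$
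has nonnegative expectation. By the minimax theorem, it suffices to show that every nonnegative combination of these quantities is nonnegative at some wrapper.

Fix such a combination. Let $\alpha_k$ be the weight on agent $k$'s first quantity, and let $I_k(g)$ be the weighted sum of her incentive terms. With $n$ agents, define
$$\Phi_i(g)=\sum_{k\le i}\big(\alpha_kW_k(g)+I_k(g)\big)+c\sum_{k>i}\alpha_kW_k(g).$$
We need a wrapper $g$ with $\Phi_n(g)\ge\Phi_0(\mathrm{id})$. It is obtained by applying the following claim for $i=1,\dots,n$.

**Claim.** If $g_i$ is the identity, we can change $g_i$ alone to obtain $g'$ with $\Phi_i(g')\ge\Phi_{i-1}(g)$.

Keep the other components of $g$ fixed. The terms with $k\ne i$ are the same in $\Phi_i$ and $\Phi_{i-1}$. Agent $i$ affects them only through the type entered for her, which is independent of everything else. Their sum is therefore $\mathbb E\,G(T)$ for some function $G$, where $T$ is the entered type.

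Let $G^*=\max_TG(T)$. The null option enters a maximizer of $G$ and withholds. If $\alpha_i=0$, use the null option for every report. Then $I_i=0$, and the claim holds.

If $\alpha_i>0$, let option $T$ enter $T$ and deliver the allocation. Let $a(T)$ be its expected value to types $S\succeq T$, and put $C(T)=(G^*-G(T))/\alpha_i\ge0$. Draw $g_i'(S)$ from the good lottery of value $L(S)$. Since $L$ is nondecreasing, $\mathbb E\,I_i(g')\ge0$. Since the lotteries are good,
$$\mathbb E\,\Phi_i(g')\ \ge\ G^*+\alpha_i\sum_S\lambda_i(S)\big(c\,a(S)-C(S)\big)=\Phi_{i-1}(g).$$
Some realization of $g'$ is at least as good as the average. This proves the claim, and with it the existence statement.

**Computation.** Let $N=\sum_k|\Theta_k|$. There are $O(N^2)$ quantities in (2), each in $[-1,1]$. Normalize their weights to sum to one.

With the other components fixed, $\Phi_i$ is a sum over reports $S$ of terms that depend only on $g_i(S)$. We can thus maximize it one report at a time, estimating each candidate by sampling. One pass over the agents finds, with high probability, a wrapper at which the given combination is at least $-\delta/2$. This takes time polynomial in $N$ and $1/\delta$.

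Given such an oracle, multiplicative weights [14] returns a uniform mixture of $O(\delta^{-2}\log N)$ wrappers under which every quantity in (2) has expectation at least $-\delta$.

To obtain exact truthfulness, estimate each honest value $U(S)$ of each agent by $\hat U(S)$, to within $\delta$. Let $h(S)$ be the number of her types $S'\succeq S$, and put
$$t(S)=\big(\hat U(S)-5\delta h(S)\big)^+.$$
After report $S$, keep her allocation only with probability $t(S)/\hat U(S)$, read as zero when $t(S)=0$. Her new value is within $\delta$ of $t(S)$, and is zero if $t(S)=0$.

If $T\prec S$, then $\hat U(S)\ge\hat U(T)-3\delta$ and $h(S)\le h(T)-1$. Hence either $t(T)=0$ or $t(S)\ge t(T)+2\delta$. So the new values are nondecreasing. Each agent loses $O(N\delta)$, and we take $\delta$ to be a small multiple of $\varepsilon/N$. ∎

### 3.3 Proof of Theorem 1(a)

Order types by inclusion and take $\pi$ as the algorithm. To withhold a match, discard the job and let the simulated policy continue as if the match had occurred. Every agent waiting in the simulation is also waiting in reality, so the simulation can be run online. This settles the case of finitely many agents.

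With countably many agents, the wrappers form a compact product of finite sets. Each $V_k(S,T;\cdot)$ is continuous, because almost surely only finitely many agents arrive before agent $k$ leaves. For each $n$, treat the agents after the first $n$ as part of the environment. This gives a distribution that satisfies the constraints (2) for $k\le n$. Any weak limit point satisfies them for all $k$. ∎

## 4. Free reports in nested markets

We prove Theorem 1(b). FR gives each job to the compatible waiting agent with the smallest type, breaking ties by label.

FR is first best [1]; we recall the reason. Fix a horizon and reveal all arrivals and types in advance. By memorylessness, the optimal continuation value at any time depends only on the waiting types. One system can imitate another, so an extra waiting agent adds at most one to this value, and enlarging a waiting agent's type cannot reduce it. It is therefore always optimal to match a job, and to use the smallest compatible type. This rule does not use the advance information.

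Repeat Sections 3.2 and 3.3 with $\pi=\mathrm{FR}$, now including all pairs $S,T$ in (2). Only one step changes. In the Claim, we need good lotteries that deter every misreport.

Let $a(T;S)$ be the probability that agent $i$, entered as $T$, is assigned a job in $S$. Then
$$a(T;S)\le a(S)\qquad\text{whenever }S\subseteq T. \tag{3}$$
To see this, couple the runs in which she is entered as $S$ and as $T$. They agree until she is matched in one of them. Suppose the $T$-run gives her a job in $S$. Then the $S$-run has either matched her already or gives her the same job, since her priority there is at least as high.

The types in $\Theta_i$ form a forest under inclusion. Let $S^+$ be the smallest type that strictly contains $S$. Put $x(S)=L(S)$ for maximal types, and define downward
$$x(S)=\max\big\{L(S),\ \min\{a(S),x(S^+)\}\big\}.$$
Then $x(S)\le x(S^+)$, because $L(S)\le L(S^+)\le x(S^+)$.

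If $x(S)\le a(S)$, give report $S$ the lottery of Lemma 2(1) with value $x(S)$. Otherwise $x(S)=L(S)>a(S)$, and we use Lemma 2(2). In both cases the lottery is good and has value $x(S)$.

Suppose type $S$ reports $T$. If $T$ is disjoint from $S$, she gets nothing. If $T\subseteq S$, she gets $x(T)\le x(S)$.

For the remaining case, fix $T$, and let $y(S)$ be the probability that the lottery for $T$ yields a job in $S$. We show $y(S)\le x(S)$ for all types $S\subseteq T$ by downward induction. Equality holds at $S=T$. For $S\subsetneq T$ there are two possibilities.

* The lottery uses an option $R\subseteq S$. Then it comes from Lemma 2(2), and $y(S)\le x(T)=\ell(R)\le L(S)\le x(S)$.
* Every non-null option it uses contains $S$ or is disjoint from $S$. Then $y(S)\le a(S)$ by (3). Also $y(S)\le y(S^+)\le x(S^+)$. Hence $y(S)\le x(S)$.

No misreport is profitable, so $\mathbb E\,I_i(g')\ge0$ as before. ∎

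## 5. Free reports on arbitrary graphs

We now prove Theorem 1(c). A *scenario tree* is a finite rooted tree in which nature picks a path from the root to a leaf. Node $v$ is reached with probability $P_v>0$, at a specified time, and is then publicly observed. At that moment a specified set of agents arrives, followed by $b_v$ jobs of one type $j_v$. Each label belongs to one node, and either $b_v=0$ or $b_v\ge B$.

Fix an agent, and consider the subtree rooted at her arrival node. Let $s_v$ be the probability that $v$ is reached before her patience expires. A *plan* is a vector $x\ge0$ such that
$$\sum_{v\text{ on the path}}x_v/s_v\le1\qquad\text{for every downward path.} \tag{4}$$
A plan can be executed online. Draw a uniform number in $[0,1]$, and *stop* at the first node where the partial sum in (4) exceeds it, provided she is still present. She then stops at $v$ with probability $x_v$.

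Identify a type $S$ with the set of nodes $\{v:j_v\in S\}$. Write $x(S)=\sum_{v\in S}x_v$ and $|x|=\sum_vx_v$.

**Lemma 3.** For any numbers $\rho_v\le1$, there are plans $x^S$, one for each set $S$ of nodes, with $x^S$ supported on $S$, such that:

* $x^T(S)\le|x^S|$ for all $S$ and $T$;
* $\sum_v\rho_vx^S_v\ge\sum_v(\rho_v-1/9)\,y_v$ for every plan $y$ supported on $S$.

*Proof.* Remove the nodes with $\rho_v\le1/9$ from all sets. Our plans will never stop there, and such nodes cannot help $y$. For the other nodes put $\varphi_v=\varphi(\rho_v)$ and $h_v=\rho_v-1/9$.

A *plan from $v$* is a plan on the subtree of $v$, conditional on the agent being present at $v$. A *continuation* at $v$ is a vector $\sum_w(s_w/s_v)x^w$, where $w$ ranges over the children of $v$ and $x^w$ is a plan from $w$. The coefficients $s_w/s_v$ sum to at most one. The plans from $v$ are exactly the vectors $z\mathbf e_v+(1-z)x'$, where $z\in[0,1]$ and $x'$ is a continuation.

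Maximizing over plans $y$ from $v$, define
$$M_v(S)=\max_y\sum_{u\in S}\varphi_uy_u,\qquad H_v(S)=\max_y\sum_{u\in S}h_uy_u .$$
Let $M_v^+(S)$ and $H_v^+(S)$ be the same maxima over continuations. If $v\in S$, then $M_v(S)=\max\{\varphi_v,M_v^+(S)\}$ and $H_v(S)=\max\{h_v,H_v^+(S)\}$. Otherwise they equal $M_v^+(S)$ and $H_v^+(S)$.

Let $\psi(t)=t^2/(4-3t)$. This function is increasing and convex on $[0,1]$, and $\psi(0)=0$. By Lemma 1(1),
$$\psi(\varphi_v)=\rho_v\varphi_v\ge h_v. \tag{5}$$

Fix $S$. By induction from the leaves, we construct a plan $x$ from $v$, supported on $S$, such that:

* **(A)** $|x|=M_v(S)$;
* **(B)** $x(R)\le M_v(R)$ for every set $R$;
* **(C)** $\rho\cdot x\ge\psi(M_v(S))$;
* **(D)** $\rho\cdot x\ge H_v(S)$.

At the root, (A), (B) and (D) give the lemma.

*Case 1: $v\notin S$, or $\varphi_v\le M_v^+(S)$.* Use the continuation formed from the children's plans. Properties (A) and (B) follow by summation, and (C) follows from Jensen's inequality. Summation also gives $\rho\cdot x\ge H_v^+(S)$. If $v\in S$, then (C) and (5) give $\rho\cdot x\ge\psi(\varphi_v)\ge h_v$. So (D) holds.

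*Case 2: $v\in S$ and $\varphi_v>M_v^+(S)$.* Let $y$ be a continuation supported on $S$ that attains $H_v^+(S)$. Put $x'_u=\varphi_uy_u$. Then $x'$ is a continuation, and $x'(R)\le M_v^+(R)$ for every $R$. In particular, $m:=|x'|<\varphi_v$. Define $z$ by $z+(1-z)m=\varphi_v$, and consider the two plans
$$x^{(0)}=\varphi_v\mathbf e_v,\qquad x^{(1)}=z\mathbf e_v+(1-z)x'.$$

Both satisfy (A). Both also satisfy (B). Indeed, if $v\in R$, their total mass is $\varphi_v\le M_v(R)$. If $v\notin R$, their mass on $R$ is at most $x'(R)$.

By (5), $\rho\cdot x^{(0)}=\psi(M_v(S))\ge h_v$. If $m>0$, Lemma 1(3) gives
$$\rho\cdot x^{(1)}=\sum_uy_u\varphi_u\Big[(1-z)\rho_u+\frac{z\rho_v}{m}\Big]\ \ge\ \sum_uy_uh_u=H_v^+(S).$$
If $m=0$, then $H_v^+(S)=0$ and the same bound is trivial. Whichever of the two plans has the larger $\rho\cdot x$ therefore satisfies (C) and (D). ∎

### Proof of Theorem 1(c)

**The benchmark.** Let $y^{kS}_v$ be the probability that $\pi$ matches agent $k$ at node $v$, given that her type is $S$. Then $y^{kS}$ is a plan supported on $S$. To check (4), condition on a full path and on her patience outlasting it. Since $\pi$ is online, she is then matched at $v$ with probability $y^{kS}_v/s_v$, and these events are disjoint.

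The family $y$ also satisfies the capacity constraints
$$\sum_{k,S}\lambda_k(S)\,y_v^{kS}\le P_vb_v\qquad\text{for all }v. \tag{6}$$

**Truthful plans.** Let $X$ be the set of families of plans $x^{kS}$, supported on $S$, with $x^{kT}(S)\le|x^{kS}|$ for all $k$ and all $S,T\in\Theta_k$. This set is compact and convex. We claim that some $x\in X$ satisfies (6) and
$$\sum_S\lambda_k(S)\,|x^{kS}|\ge c\,q_k(\pi)\qquad\text{for all }k. \tag{7}$$

Apply the minimax theorem, with multipliers $p_v\ge0$ for (6) and $\alpha_k\ge0$ for (7). Because $y$ satisfies (6), it suffices to find $x\in X$ with
$$\sum_v(\alpha_k-p_v)\,x_v^{kS}\ \ge\ \sum_v(c\alpha_k-p_v)\,y_v^{kS}\qquad\text{for all }k,S.$$
If $\alpha_k=0$, use the zero plans. Otherwise use Lemma 3 with $\rho_v=1-p_v/\alpha_k$. This proves the claim.

**The mechanism.** When agent $k$ reports $T$, execute the plan $x^{kT}$ with independent coins. At node $v$, select $b_v$ of the agents who stop there uniformly at random, or all of them if there are fewer. By (6), nobody stops where $b_v=0$.

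Suppose $k$ stops at $v$, and write $b=b_v$. The number $Z$ of other agents who stop there is a sum of independent indicators. Its law does not depend on her report, and $\mathbb EZ\le b$ by (6). Hence $\mathbb E(Z-b)^+\le\frac12\sqrt{\operatorname{Var}Z}\le\frac12\sqrt b$. By Jensen's inequality, she is selected with probability
$$\beta_{kv}=\mathbb E\,\frac{b}{b+(Z+1-b)^+}\ \ge\ \frac b{b+1+\sqrt b/2}\ \ge\ \gamma_B.$$
If she is selected, offer her a job with probability $\gamma_B/\beta_{kv}$.

Type $S$ reporting $T$ is now matched with probability exactly $\gamma_B\,x^{kT}(S)$. The mechanism is truthful because $x\in X$, and (7) gives the guarantee. ∎

## 6. The constant 8/9 is optimal

We prove Theorem 1(d).

**Two types.** At time zero, $2n$ agents arrive. Each is equally likely to be a specialist $\{0\}$ or flexible $\{0,1\}$. They are followed immediately by $n$ jobs of type 0. At time $(\ln2)/\theta$, $2n$ jobs of type 1 arrive. This market is nested, and its batches have size at least $n$.

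With full information, give type-0 jobs to specialists and let the flexible agents wait. This yields $3n/2-O(\sqrt n)$ expected matches.

Now fix any equilibrium of any mechanism. Let $A$ be the expected number of matched specialists. Let $Z$ and $Y$ be the expected numbers of flexible agents matched to jobs of type 0 and type 1, respectively. Then
$$A+Z\le n,\qquad Z+2Y\le n,\qquad A\le Z+Y. \tag{8}$$
The first inequality counts type-0 jobs. The second holds because a waiting flexible agent survives until the second batch with probability 1/2. The third holds because a flexible agent can copy a specialist's whole strategy, and the two types are equally likely. Therefore
$$A+Z+Y=\tfrac23(A+Z)+\tfrac23(Z+2Y)+\tfrac13(A-Z-Y)\le\tfrac43n .$$
The ratio to the first best is at most $8/9+o(1)$.

**Stationary Poisson arrivals.** Let $\theta=1$. Specialists $\{0\}$ and jobs of type 0 both arrive at rate $n$. For $i=1,\dots,n^2$, flexible agents $\{0,i\}$ arrive at rate $1/n$ and jobs of type $i$ arrive at rate 1.

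With full information, reserve type-0 jobs for specialists. Their queue has birth rate $n$, and death rate $n+l$ at length $l\ge1$, so it is empty with probability $o(1)$. Flexible queue $i$ has birth rate $1/n$ and death rate $1+l$, so it is nonempty with probability $(1+o(1))/(2n)$. The throughput is $(3/2-o(1))n$.

In an equilibrium, let $A,Z,Y$ be the corresponding rates over a long horizon, where $Y$ counts all jobs $i\ge1$. The first and third inequalities of (8) hold as before, up to vanishing boundary terms. The rate $Y$ is at most the mean number of waiting flexible agents. That mean equals their abandonment rate, which is at most $n-Z-Y$. So the second inequality holds too, and throughput is at most $4n/3$. ∎

## 7. Ex post truthfulness

We prove Theorem 3.

**Attaining $1-1/e$.** This direction is known [2, 3]. Give each agent an independent uniform rank on arrival. Offer each job to the best-ranked waiting agent who reported it, and remove both from the market.

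Compare an agent's honest run with a run in which she lies. They agree until she receives an offer in one of them. If that offer occurs only in the lying run, she cannot do the job. So the mechanism is ex post truthful.

Under honest reports, this is Ranking on the graph that joins each agent to the compatible jobs arriving before her patience expires. By [2], its expected size is at least $1-1/e$ times that of a maximum matching.

**Impossibility.** Let $nN$ agents arrive at time zero, with types $\{1,\dots,l\}$ for $l$ uniform in $\{1,\dots,N\}$. For $t=1,\dots,N$, a batch of $n$ jobs of type $t$ arrives at time $t\delta$. Take $\delta$ so small that, with probability $1-o(1)$, nobody abandons before the last batch. For fixed $N$ and large $n$, the first best is $(1-o(1))nN$.

Condition on nobody abandoning. Let $F_l(t)$ be the probability that a uniformly chosen agent, given that she has type $l$, is matched in one of the first $t$ batches. Put $f_l=F_l(l)$, so that $F_l(t)=f_l$ for $t\ge l$.

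The first $t$ batches would be allocated in the same way if she were to abandon just after batch $t$. In that realization, type $l\ge t$ can report type $t$. Ex post truthfulness therefore gives $F_l(t)\ge f_t$. Counting the jobs in the first $t$ batches, we get
$$\sum_{l<t}f_l+(N-t+1)f_t\le t .$$

Put $D_t=t-\sum_{l\le t}f_l$. For $t<N$, the last inequality implies
$$\frac{D_t}{N-t}\ge\frac{D_{t-1}}{N-t+1}+\frac1{N-t+1},\qquad\text{so}\qquad D_t\ge(N-t)\sum_{i=N-t+1}^N\frac1i .$$
Take $t=\lfloor(1-1/e)N\rfloor$. Since every $f_l\le1$,
$$\sum_lf_l\le N-D_t\le(1-1/e+o(1))N\qquad\text{as }N\to\infty.$$
The expected number of matches is $n\sum_lf_l$, which completes the proof. ∎

## 8. Scope

Unlike Ranking and the fallback policy of [1], the mechanisms of Theorem 1 use the distributions and need independent types. They may also discard a job while a compatible agent is waiting. Theorem 3 shows that any guarantee above $1-1/e$ must rely on agents' beliefs.

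One case remains open: free reports on non-nested graphs when batches are small. There the worst-case ratio lies between $1-1/e$ and $8/9$. Theorem 1(c) improves on $1-1/e$ once $B\ge6$.
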